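\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Af}{\mathbf{A}_{\mathrm f}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aess}{\alpha_{\operatorname{ess}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\rk}{rk}

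\title{Local distribution of rational points of bounded height\\ on del Pezzo surfaces of degree at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the essential approximation constant, and the distribution of rational points at the critical zoom, for every weak del Pezzo surface of degree at least $4$ over $\Q$, every ample or anticanonical height, and every rational point off the negative curves. For every smooth quintic del Pezzo surface we also prove a local Manin--Peyre formula for zoom factors just above the critical value $5/2$.
\end{abstract}

\section{Introduction}

The conjectures of Manin and Peyre \cite{Pe} describe how the rational points of height at most $B$ spread over a Fano variety. They say nothing about a neighbourhood of a fixed point whose radius decays like a power of $B$. In such a neighbourhood the points obey Diophantine constraints, which are measured by the approximation constants of McKinnon and Roth \cite{MR1}. Pagelot \cite{Pa} proposed to magnify the neighbourhood and to look for a limit measure.

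At the critical magnification, the answer has so far been found one surface at a time. Pagelot treated split del Pezzo surfaces of degree at least $7$. Huang treated the split surface of degree $6$ \cite{H1}, and then one weak del Pezzo surface of degree $4$ \cite{H2} and one of degree $5$ \cite{H3}. All these surfaces are toric, and each proof uses a particular height and a particular parametrization. In \cite{H3} Huang conjectured the general shape of the answer and asked for a geometric interpretation of its arithmetic factor. Equidistribution under weaker magnification is known for quadrics \cite{HSS} and near generic points of certain flag varieties \cite{HS}.

We solve the critical problem for all weak del Pezzo surfaces of degree at least $4$. They need not be split, toric, or even rational over $\Q$. The starting point is that the critical zoom sees the \emph{integral} points of an open surface, which the minimal model program identifies.

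\subsection{Notation and definitions}

\subsubsection{Statement of the problem}

Except in \S\ref{s:other}, we fix the following data.
\begin{itemize}
\item A smooth projective geometrically integral surface $X$ over $\Q$, with $-K_X$ nef and big, of degree $d=K_X^2\geqslant4$.
\item A point $Q\in X(\Q)$ lying on no curve of $X_{\overline\Q}$ of negative self-intersection.
\item A nef and big line bundle $L$ on $X$ of positive degree on every $(-1)$-curve. For example, $L$ may be any ample bundle, or $-K_X$.
\item A height $H$ attached to an adelic metric on $L$. The metric is continuous at infinity, locally constant at each prime, and given by a model at almost all primes.
\end{itemize}
Let $\rho$ be a real chart at $Q$, with values in the real tangent plane $T_QX$, such that $\rho(Q)=0$ and $\mathrm d_Q\rho=\mathrm{id}$. A function of $\rho(x)$ is taken to be zero outside the chart. For $V\subset X(\Q)$ and a \emph{zoom factor} $r>0$, the problem is to estimate
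\[
\varrho^V_{B,r}(f)=\sum_{x\in V,\ H(x)\leqslant B}f\bigl(B^{1/r}\rho(x)\bigr),\qquad f\in C_c(T_QX),\quad B\to\infty .
\]

\subsubsection{The approximation constants}

For a dense open $V\subset X$, let $\alpha(Q,V)$ be the supremum of the $a$ such that $\operatorname{dist}(x,Q)^aH(x)\gg1$ on $V(\Q)\smallsetminus\{Q\}$. The \emph{essential constant} is $\aess(Q)=\sup_V\alpha(Q,V)$. The zoom is \emph{critical} when $r=\aess(Q)$.

Let $Y$ be the blow-up of $X$ at $Q$, with exceptional curve $E$. We also write $L$ for its pull-back to $Y$. Put
\[
\mu=\sup\{a:\ L-aE\text{ is pseudo-effective}\},\qquad D=L-\mu E .
\]
The number $\mu$ is positive and rational. For a sufficiently divisible $k$, let $Z\subset X$ be the common zero set of the sections of $kL$ that vanish to order at least $k\mu$ at $Q$. Put $U=X\smallsetminus Z$.

\begin{theo}\label{th:1}
We have $\aess(Q)=\alpha(Q,U)=\mu$, and this value is attained on infinitely many rational curves.
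\end{theo}

\subsubsection{The three types}

\begin{propo}\label{p:mmp}
There is a birational morphism $\pi:Y\to Y'$ of smooth surfaces over $\Q$ with the following properties. It maps $E$ isomorphically onto a curve $E'$, and it identifies $U$ with $Y'\smallsetminus E'$. If it contracts $s$ geometric curves, then $E'^2=s-1$. Finally, with $D'=\pi_*D$, exactly one of the following holds.
\begin{description}
\item[Diffuse type.] $D'=0$, and $(Y',E')$ is one of three pairs:
\begin{center}
\begin{tabular}{cccl}
$s$&$d$&$Y'$&$E'$\\ \hline
$2$&$8$&$\PP^2$&a line\\
$3$&$6$&a smooth quadric or a resolved quadric cone&a smooth plane section\\
$5$&$5$&$\PP^2$&a conic
\end{tabular}
\end{center}
\item[Linear type.] $E'$ is a section of a conic bundle $\varpi:Y'\to\PP^1_\Q$. Either $D'$ is a positive multiple of the fibre class, or $D'=0$, $\varpi$ is smooth and $E'^2\in\{3,4\}$.
\item[Pell type.] $E'$ is a bisection of a conic bundle $\varpi:Y'\to\PP^1_\Q$, $D'$ is a positive multiple of the fibre class, and $d=4$.
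\end{description}
\end{propo}

In the diffuse type with $s=5$, let $\cT\subset U(\Q)$ be the thin set of points from which both tangents to the conic $E'$ are rational.

\subsection{Statement of the main theorems}

Call a function $[0,\infty)\to[0,\infty)$ a \emph{staircase} if it is non-decreasing, vanishes near $0$, and takes finitely many values on each bounded interval. In \S\ref{s:lower} we define a continuous function $\Phi\geqslant0$ on $T_QX$, homogeneous of degree $\mu$, from the leading terms of the sections that cut out $Z$. Write $\varrho_B=\varrho_{B,\mu}^{U(\Q)}$.

\begin{theo}\label{th:2}
The following hold for all $f\in C_c(T_QX)$ as $B\to\infty$.
\begin{enumerate}
\item In the diffuse type, put $\gamma=2/(s-1)$. There are a binary form $\Psi$ of degree $s$ over $\Q$ and staircases $\beta_\pm$ such that
\[
\varrho_B(f)=B^{\gamma/\mu}(\log B)^b\Bigl(\sum_\pm\int_{\pm\Psi>0}f(t)\,\frac{\beta_\pm(\Phi(t))}{|\Psi(t)|^{\gamma}}\dd t+o(1)\Bigr).
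\]
For $s=2,3$ we have $b=\rk\Pic Y'-1$, and neither staircase is zero. For $s=5$ we have $b=1$, $\beta_+\neq0$ and $\beta_-=0$. If $s=5$ and $\cT$ is removed, the formula holds with $b=0$ and two non-zero staircases.
\item In the linear type, there are countably many rational vectors $t_i\ne0$, spanning infinitely many lines, and non-zero staircases $\beta_i$, such that
\[
\varrho_B(f)=B^{1/\mu}\Bigl(\sum_i\int_\R f(\theta t_i)\,\beta_i(|\theta|)\frac{\mathrm d\theta}{\theta^2}+o(1)\Bigr).
\]
\item In the Pell type, remove the fibres of $\varpi$ that are singular or tangent to $E'$. Then $\varrho_B(f)=O_f(1)$. The means $(\log B)^{-1}\int_1^B\varrho_{A}\dd A/A$ converge vaguely to a non-zero measure, carried by infinitely many lines of real quadratic irrational slope.
\end{enumerate}
\end{theo}

For $L=-K_X$, let $l$ be the rank of the group generated by the classes of rational curves on which $\aess(Q)$ is attained. Huang \cite[1.2 and 1.3]{H3} conjectured that, off a thin set, $\varrho_B(f)$ is $O(B^{1-2/\aess}(\log B)^{l-1})$, and that the measures so normalized converge when $\aess>2$.

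\begin{cory}\label{c:anti}
Let $L=-K_X$. Both conjectures hold for all $X$ and $Q$ as above. For $d\leqslant6$ we have:
\begin{center}
\begin{tabular}{cccl}
$d$&$\aess(Q)$&type&order of magnitude\\ \hline
$6$&$3$&diffuse&$B^{1/3}\log B$ or $B^{1/3}$\\
$5$&$5/2$&diffuse&$B^{1/5}\log B$, and $B^{1/5}$ off $\cT$\\
$4$&$2$&Pell&bounded off finitely many curves
\end{tabular}
\end{center}
\end{cory}

Our last main result shows that in degree $5$ the staircase gives way to Lebesgue measure as soon as $r$ exceeds $\aess(Q)$. Let $\omega_v$ be Peyre's measure on $X(\Q_v)$ attached to the metric on $-K_X$. Let $\omega_Q$ be the Lebesgue measure on $T_QX$ given by the density of $\omega_\infty$ at $Q$. Put $\kappa=\rk\Pic X$ and
\[
\tau=\lim_{z\to1}(z-1)^\kappa L(z,\Pic X_{\overline\Q})\prod_p\frac{\omega_p(X(\Q_p))}{L_p(1,\Pic X_{\overline\Q})}.
\]

\begin{theo}\label{th:3}
There is an absolute constant $\eta>0$ with the following property. Suppose that $d=5$ and that $L=-K_X$ is ample. Then, for $\frac52<r\leqslant\frac52+\eta$ and $f\in C_c(T_QX)$,
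\[
\varrho_{B,r}^{U(\Q)\smallsetminus\cT}(f)=B^{1-2/r}(\log B)^{\kappa-1}\Bigl(\frac{(2-5/r)^{\kappa-1}}{(\kappa-1)!}\,\tau\int f\dd\omega_Q+o(1)\Bigr).
\]
\end{theo}

There is no assumption on the Galois action on the ten lines. For split quintic surfaces, the global count is due to de la Bret\`eche \cite{dlB}, and equidistribution in fixed neighbourhoods to Bernert, Derenthal and Wilsch \cite{BDW}. We do not reach all $r>5/2$, nor surfaces of degree at most $3$. Unlike \cite{H1,H3}, we give no rates of convergence.

\subsection{The counting methods}

Huang observed in \cite{H1} that certain greatest common divisors take only finitely many values in a bounded window of the critical zoom. In general, the product formula confines the points in such a window to a compact subset of $U(\Af)$, where $\Af$ denotes the finite adeles. So they are integral points of $U$ with bounded denominators, and approaching $Q$ means going to infinity in $U$.

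In \S2 we classify the surfaces $U$ and prove Theorem \ref{th:1}. The two hardest diffuse cases come down to counting binary quadratic forms of given discriminant. That count is classical \cite{DRS,EM,OS}, and \S3 gives the uniform version that we need. The closest precedent for the case $s=5$ is the reduction to roots of quadratic congruences in \cite{H3}. Theorem \ref{th:2} is proved in \S\S4--5. For Theorem \ref{th:3}, in \S6, the discriminant grows with $B$, and Peyre's constant comes out of a weighted mean of class numbers. We interpret the measures in \S7 and treat cubic hypersurfaces in \S8.

\section{The proof of Theorem \ref{th:1}}

\subsection{The contraction}\label{s:mmp}

\begin{proof}[Proof of Proposition \ref{p:mmp}]
The anticanonical system of $X$ has no base point and is an embedding away from the $(-2)$-curves. A curve $C$ through $Q$ therefore satisfies $-K_X\cdot C\geqslant\operatorname{mult}_QC$. Equality would make its image a line and $C$ a $(-1)$-curve, which is excluded. So $Y$ is a weak del Pezzo surface of degree $d-1\geqslant3$ whose $(-2)$-curves miss $E$. Its effective cone is rational polyhedral, so $\mu\in\Q_{>0}$.

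The class $M=-K_Y-E$ is effective, since $h^0(-K_X)=d+1>3$. It has degree $2$ on $E$ and degree $0$ on $(-2)$-curves. If $C\ne E$ is a $(-1)$-curve, the Hodge index theorem gives $3(E+C)^2\leqslant4$, so $M\cdot C=1-E\cdot C\geqslant0$. Thus $M$ is nef, and $M^2=d-4$.

We now run a minimal model program for $D$. Let $Y_i$ be the current surface, and let $E_i,L_i,D_i,M_i$ be the push-forwards to it. The class $L_i$ is nef and big. Assume that $E_i\simeq E$, that $M$ is the pull-back of $M_i=-K_{Y_i}-E_i$, and that $D$ exceeds the pull-back of $D_i$ by an effective divisor.

Suppose that $D_i\cdot C<0$ for a geometric curve $C$. Then $C$ is in the negative part of the Zariski decomposition of $D_i$. Hence $C^2<0$, and $C\neq E_i$ by the maximality of $\mu$. Since $L_i$ is nef, $E_i\cdot C\geqslant1$. Since $M_i$ is nef, $-K_{Y_i}\cdot C\geqslant E_i\cdot C$. So $C$ is a $(-1)$-curve, $E_i\cdot C=1$ and $M_i\cdot C=0$. The conjugates of $C$ span a negative definite lattice, so they are disjoint. Contracting them over $\Q$ preserves our assumptions.

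We arrive at a weak del Pezzo surface $Y'$ on which $D'$ is nef and not big. We have $E'^2=s-1$, $\pi(\Exc\pi)\subset E'$, and
\begin{equation}\label{e:zar}
D=\pi^*D'+D_0,\qquad D_0\geqslant0,\qquad\operatorname{Supp}D_0=\Exc\pi .
\end{equation}
By the base point free theorem $D'$ is semiample. So $Z$ is the image of $E\cup\Exc\pi$, and $U\simeq Y'\smallsetminus E'$. Write $L'=\pi_*L$ and $M'=\pi_*M$.

If $D'\neq0$, it is a multiple of the fibre class $F$ of a conic bundle. The base is $\PP^1_\Q$, because $E'$ has rational points. We have $\mu E'\cdot F=L'\cdot F>0$ and $2-E'\cdot F=M'\cdot F\geqslant0$. If $E'\cdot F=2$, then $M'$ is not big, so $d=4$.

If $D'=0$, then $E'=L'/\mu$ is nef and big. It meets every $(-1)$-curve of $Y'$, since one that missed it would lift to a $(-1)$-curve of $X$ of $L$-degree zero. As $(K_{Y'}+E')\cdot E'=-2$, some extremal ray is $(K_{Y'}+E')$-negative. This ray is $K_{Y'}$-negative and is not spanned by a $(-1)$-curve. So geometrically either $Y'=\PP^2$ with $\deg E'\leqslant2$, or $Y'$ is a Hirzebruch surface with $E'$ a section.

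In the second case $Y'=\PP(\cO(a)\oplus\cO(b))$ with $E'$ tautological, where $0\leqslant a\leqslant b\leqslant a+2$ and $(a,b)\ne(0,1)$. The identity $K_{Y'}^2=d-1+s$ gives the values of $d$ in the table, and it gives $0<a+b=8-d\leqslant4$. If $a+b=2$ we have a quadric. Otherwise $(a,b)$ is $(1,2)$, $(1,3)$ or $(2,2)$. The ruling of which $E'$ is a section is then unique, so it is defined over $\Q$.
\end{proof}

\subsection{Lower bound}\label{s:lower}

The lower bound is the Liouville inequality of \cite{MR2}. We need it as an identity. Let $\sigma=(\sigma_j)$ be a $\Q$-basis of $H^0(Y,kD)\subset H^0(X,kL)$, and put $\|\sigma(x)\|_v=\max_j\|\sigma_j(x)\|_v$. Define the \emph{level} of $x\in U(\Q)$ by
\[
m(x)=H(x)\,\|\sigma(x)\|_\infty^{1/k}.
\]
By the product formula,
\begin{equation}\label{e:level}
m(x)^k=H_{\PP}(\sigma(x))\prod_p\|\sigma(x)\|_p^{-1},
\end{equation}
where $H_\PP$ is the usual projective height. The first factor is $1$ if $D'=0$. Otherwise it is a height of $\varpi(x)$ for an ample bundle on $\PP^1$.

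The second factor extends to a locally constant function on $U(\Af)$ with compact sublevel sets. Indeed, each local factor is proper on $U(\Q_p)$. For almost all $p$ it is a non-negative power of $p$, equal to $1$ exactly on the integral points. This proves the following lemma.

\begin{lemma}\label{l:level}
Only finitely many levels lie below any given bound. If $D'=0$, the points of a given level are the rational points in a compact open subset of $U(\Af)$. If $D'\ne0$, they lie on finitely many fibres of $\varpi$, and the same description holds on each fibre.
\end{lemma}

Take the terms of degree $k\mu$ in the Taylor expansions of the $\sigma_j$ at $Q$. They give a continuous function $\Phi$ with $\Phi(\theta t)=|\theta|^\mu\Phi(t)$ and
\begin{equation}\label{e:Phi}
\|\sigma(x)\|_\infty^{1/k}=\Phi(\rho(x))+o(|\rho(x)|^\mu)\qquad(x\to Q).
\end{equation}
By \eqref{e:zar}, the set $\Omega=\{\Phi>0\}$ consists of the non-zero vectors whose direction, as a point of $E$, is not in $\Exc\pi$. The levels are bounded below by Lemma \ref{l:level}. So \eqref{e:Phi} gives $\alpha(Q,U)\geqslant\mu$.

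\subsection{Upper bound}\label{s:upper}

We find infinitely many rational curves $\Gamma\subset Y'$, each carrying points of bounded level that tend to a point of $E'\smallsetminus\pi(\Exc\pi)$. By \eqref{e:Phi}, such points satisfy $H(x)|\rho(x)|^\mu\asymp1$. Every dense open set contains all but finitely many points of one of these curves, so this proves Theorem \ref{th:1}.

Outside the Pell type we take the integral points of curves with $\Gamma\cap U\simeq\A^1_\Q$. In the linear type these are the smooth fibres. For $s=2$ they are lines. For $s=3$ they are the smooth sections by planes tangent to $E'$ at a rational point. For $s=5$ they are the rational tangents to $E'$. The level is bounded by \eqref{e:level}.

In the Pell type we take smooth fibres that have a rational point and meet $E'$ in two real irrational points. For such a fibre, $\Gamma\cap U$ is the norm one torus of a real quadratic field, and the units give the required points.

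To find these fibres, note that $\varpi$ has at most five singular geometric fibres. For such conic bundles the rational points are dense in the Brauer--Manin set (see \cite{CT,SS}, and the introduction of \cite{BMS}). The Brauer group of $Y'$ is finite modulo constants. Fix $e\in E'(\Q)$ at which $\varpi|_{E'}$ is unramified, and fix a large prime $p$. Then rational points approximate $e$ at infinity and, at the same time, any given point of $Y'(\Q_p)$. Choose the $p$-adic point on a fibre of good reduction over which the double cover $E'\to\PP^1$ is inert. The approximating points lie on fibres of the required kind. Varying the $p$-adic point gives infinitely many. \qed

\section{Tools: inversion at infinity and orbits of binary forms}

\subsection{Separating the levels}

For a level $m$ and $T\geqslant1$, put
\[
\nu_{m,T}(f)=\sum_{x\in U(\Q),\ m(x)=m}f(T\rho(x)).
\]
For small $\eps>0$, choose smooth functions $w^\pm:[0,\infty]\to[0,1]$ as follows. The function $w^-$ is $1$ on $[0,1-2\eps]$ and $0$ beyond $1-\eps$. The function $w^+$ is $1$ on $[0,1+\eps]$ and $0$ beyond $1+2\eps$.

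\begin{lemma}\label{l:sep}
Let $f\in C_c(T_QX)$ be non-negative, and put $f_m^\pm=f\cdot w^\pm(m/\Phi)$. These functions lie in $C_c(\Omega)$ and vanish for all but finitely many levels $m$. For large $B$ and $T=B^{1/\mu}$,
\[
\sum_m\nu_{m,T}(f_m^-)\leqslant\varrho_B(f)\leqslant\sum_m\nu_{m,T}(f_m^+).
\]
This remains true if any subset of $U(\Q)$ is removed from all three sums.
\end{lemma}

\begin{proof}
For $t=T\rho(x)$ in the support of $f$, \eqref{e:Phi} shows that $H(x)\leqslant B$ is equivalent to $m(x)\leqslant\Phi(t)+o(1)$, uniformly in $x$. Now use Lemma \ref{l:level}.
\end{proof}

\subsection{Inversion at infinity}

Consider the diffuse type. Identify $T_QX$ with the space of binary linear forms. The image in $X$ of $\pi^*E'-E$ is a divisor $Z^\sharp$ with support $Z$. Its multiplicity at $Q$ is $E\cdot(\pi^*E'-E)=s$. Let $\Psi$ be the leading form of a local equation of $Z^\sharp$. Then $\Omega=\{\Psi\neq0\}$.

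Sections of $\cO(E')$ are the same as sections of $\cO_X(Z^\sharp)$ that vanish to order at least $s-1$ at $Q$. Restriction to $E'$ takes the term of degree $s-1$, and it is surjective because $H^1(\cO_{Y'})=0$. Lift a basis and divide by the equation of $E'$. This gives a morphism $\zz$ from $U$ to the space of binary forms of degree $s-1$, with
\begin{equation}\label{e:inv}
\zz(x)=\iota(\rho(x))+o(|\rho(x)|^{-1}),\qquad\iota(t)=\frac{t^{s-1}}{\Psi(t)},
\end{equation}
as $x\to Q$ with limiting direction in $\Omega$. We may translate $\zz$, and we may rescale $\zz$ and $\Psi^{-1}$ together. Let $V_\Delta$ be the variety of binary quadratic forms of discriminant $\Delta$. We can then arrange the following.
\begin{itemize}
\item If $s=2$, then $\zz$ is an isomorphism onto $\A^2$.
\item If $s=3$, then, after completing the square, $\zz$ maps $U$ onto $V_\Delta$ for some $\Delta\in\Q$. It is an isomorphism if $\Delta\ne0$ and the minimal resolution if $\Delta=0$. The rank of $\Pic Y'$ is $2$ if $\Delta$ is a square, zero included, and $1$ otherwise.
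\item If $s=5$, then $U$ is the set of classes $[P]$ of quadratic forms with $\disc P\ne0$, and $\zz=P^2/\disc P$. The set $\cT$ corresponds to square discriminants.
\end{itemize}
The map $\iota$ is a homeomorphism of $\Omega$ onto an open subset of the real cone $\mathcal C=\{\pm\xi^{s-1}:\xi\in\R^2\}$.

\begin{lemma}\label{l:inv}
Let $f\in C_c(\Omega)$. Choose a continuous function $g$ on the forms of degree $s-1$, with compact support away from $0$, such that $g\circ\iota=f$ and $g=0$ on $\mathcal C\smallsetminus\iota(\Omega)$. Then
\[
f(T\rho(x))-g(\zz(x)/T)\longrightarrow0\qquad(T\to\infty)
\]
uniformly on $U(\R)$. Both terms vanish unless $|\zz(x)|\asymp T$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{e:inv}. If $T_n\to\infty$, every finite limit of $\zz(x_n)/T_n$ lies on $\mathcal C$. So by compactness it suffices to show, for $t\in\Omega$, that $T_n\rho(x_n)\to t$ if and only if $\zz(x_n)/T_n\to\iota(t)$.

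One direction is \eqref{e:inv}. In the other, $x_n$ tends in $Y'$ to the point $[t]\in E'$, where $\pi$ is a local isomorphism. Hence $\rho(x_n)=\theta_nt_n$ with $\theta_n\to0$ and $t_n\to t$. Then $\theta_n\zz(x_n)\to\iota(t)$, so $\theta_nT_n\to1$.
\end{proof}

\subsection{Orbits of binary quadratic forms}

Write a $2\times2$ matrix as the pair $(u,v)$ of its rows. Let $I(W)=\int_{\R^2}\int_\R W(u,\theta u)\dd\theta\dd u$ be the Leray measure on $\det=0$. In what follows $c,c'$ denote positive absolute constants, which may change from line to line.

\begin{lemma}\label{l:sl2}
Let $W$ be a $\Lambda$-Lipschitz function supported in the unit ball of $M_2(\R)$. Uniformly in $T\geqslant2$, $q\geqslant1$ and $\gamma_0\in\SL_2(\Z)$,
\[
\sum_{\substack{\gamma\in\SL_2(\Z)\\ \gamma\equiv\gamma_0\ (q)}}W(\gamma/T)=\frac{T^2I(W)}{\zeta(2)\,\#\SL_2(\Z/q)}+O(\Lambda T^{2-c'}).
\]
\end{lemma}

\begin{proof}
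This is the usual smoothing argument \cite{DRS,EM}. Give $G=\SL_2(\R)$ the Leray measure of $\det=1$, for which $\SL_2(\Z)$ has covolume $\zeta(2)$. Let $\psi\geqslant0$ be a smooth bump function of mass $1$ and radius $\eps$ at the identity. Replace each term by the average of $W(h_1^{-1}\gamma h_2/T)$ against $\psi(h_1)\psi(h_2)$. This changes the sum by $O(\Lambda\eps T^2)$. After unfolding, the sum becomes
\[
\int_GW(h/T)\int_{\Gamma(q)\backslash G}\psi_1(x)\psi_2(xh)\dd x\dd h ,
\]
where $\psi_1,\psi_2$ are the $\Gamma(q)$-periodizations of $\psi$ and of $\psi(\gamma_0^{-1}\,\cdot\,)$. By Selberg's bound $3/16$ for the first eigenvalue \cite{Se}, the inner integral is $\operatorname{vol}(\Gamma(q)\backslash G)^{-1}+O(\eps^{-c}\|h\|^{-1/3})$, uniformly in $q$. Also
\[
\int_GW(h/T)\dd h=T^2\iint W\bigl(u,\theta u+T^{-2}|u|^{-2}u^\perp\bigr)\dd\theta\dd u=T^2I(W)+O(\Lambda\log T).
\]
The total error is $O(\Lambda(\eps T^2+\eps^{-c}T^{5/3}))$. Take $\eps$ to be a small negative power of $T$.
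\end{proof}

For a function $g$ on real binary quadratic forms, put $\lambda_\pm(g)=\int_{\R^2}g(\pm\xi^2)\dd\xi$. Let $\cO$ be an $\SL_2(\Z)$-orbit of integral forms of discriminant $\Delta\neq0$. Let $\varphi$ be a function on forms modulo $q$ with values in $[0,1]$, and let $\varphi_\cO$ be its mean on the reduction of $\cO$. For non-square $\Delta$, define
\[
\lambda_\cO=\frac{2\pi}{e_\cO\,\zeta(2)\sqrt{|\Delta|}}\,\lambda_\pm\quad(\Delta<0),\qquad
\lambda_\cO=\frac{\log\epsilon_\cO}{\zeta(2)\sqrt\Delta}\,(\lambda_++\lambda_-)\quad(\Delta>0).
\]
In the first formula the sign is that of the forms in $\cO$, and $e_\cO$ is the order of the stabilizer. In the second, $\epsilon_\cO>1$ is the eigenvalue of a generator of the stabilizer modulo $\pm1$.

\begin{propo}\label{p:orbit}
Suppose that $\Delta$ is not a square. Let $g$ be $\Lambda$-Lipschitz and supported in $\Lambda^{-1}\leqslant|P|\leqslant\Lambda$. Then, for $N\geqslant4$,
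\[
\sum_{P\in\cO}\varphi(P)g(P/N)=N\varphi_\cO\lambda_\cO(g)+O\bigl((|\Delta|q\Lambda)^cN^{1-c'}\bigr).
\]
\end{propo}

\begin{proof}
Take $P_0\in\cO$. Write $P_0=\pm(\ell_1^2+\ell_2^2)$ if $\Delta<0$, and $P_0=\ell_1\ell_2$ if $\Delta>0$. Let $A$ be the matrix with rows $\ell_1,\ell_2$, and put $(u,v)=Ah$. This substitution divides $I$ by $|\det A|$, which is $\sqrt{|\Delta|}/2$ in the first case and $\sqrt\Delta$ in the second.

If $\Delta<0$, take $P_0$ reduced, so that $\|A\|\ll|\Delta|^{1/2}$ and $\|A^{-1}\|\ll1$. The sum equals $\sum_\gamma\varphi(P_0\circ\gamma)W(\gamma/\sqrt N)$, where $W(h)=e_\cO^{-1}g(\pm(u^2+v^2))$. Rescale $W$, apply Lemma \ref{l:sl2} in each class modulo $q$, and use $\int\mathrm d\theta/(1+\theta^2)=\pi$.

If $\Delta>0$, the stabilizer shifts $\log(|u|/|v|)$ by the multiples of $2\log\epsilon_\cO$. Put $J=\lceil2\log\epsilon_\cO\rceil\ll\Delta$ and $a=2J^{-1}\log\epsilon_\cO\asymp1$. The translates of $\psi(x)=\max(0,1-|x|/a)$ by $a\Z$ sum to $1$. So our sum is a total of $J$ sums over $\gamma$, with the weights
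\[
W_i(h)=\tfrac12\,\psi\bigl(\log(|u|/|v|)-ia\bigr)\,g(uv),\qquad0\leqslant i<J .
\]
In each of them, absorb the shift $ia$ by rescaling $\ell_1$ and $\ell_2$ inversely. The lattice $A\Z^2$ has covolume $\sqrt\Delta$. It has no non-zero vector shorter than $1$, since $|P_0|\geqslant1$ on $\Z^2\smallsetminus\{0\}$. After translating the variable $\gamma$, we may therefore again assume $\|A\|\ll\Delta^{1/2}$ and $\|A^{-1}\|\ll1$. Now Lemma \ref{l:sl2} applies with polynomial losses, and $I(W_i)=\frac a2\Delta^{-1/2}(\lambda_++\lambda_-)(g)$.
\end{proof}

\begin{propo}\label{p:split}
Fix $\varphi$ and a continuous $g$ with compact support away from $0$. If $\Delta=n^2$ with $n\geqslant1$, then
\[
\sum_{P\in\cO}\varphi(P)g(P/N)=\frac{N\log N}{n\,\zeta(2)}\bigl(\varphi_\cO\,(\lambda_++\lambda_-)(g)+o(1)\bigr).
\]
The same formula holds for $\sum\varphi(\ell,j)g(j\ell^2/N)$, taken over primitive $\ell\in\Z^2$ and $j\in\Z$. In that case $\varphi$ is periodic, $n=1$, and $\varphi_\cO$ is the mean of $\varphi$.
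\end{propo}

\begin{proof}
Up to sign, each $P\in\cO$ has two primitive linear factors $\ell_\pm$, distinguished by $\det(\ell_\pm,P/\ell_\pm)=\pm n$. In our sum, $|\ell_+||\ell_-|\asymp N$. The forms of $\cO$ with $\ell_+=\ell$ make up a progression $P_\ell+n\ell^2\Z$ with $|P_\ell|\ll|\ell|^2$. The same holds for $\ell_-$.

The forms whose shorter factor has length above $N^{1/2-\eps}$ contribute
\[
\ll\sum_{N^{1/2-\eps}<|\ell|\ll N^{1/2}}(1+N|\ell|^{-2})\ll\eps N\log N+N .
\]
For $|\ell|\leqslant N^{1/2-\eps}$, the sum along a progression is a Riemann sum. It equals
\[
\frac Nn\Bigl(\overline\varphi(\ell)\int_\R g(\theta\ell^2)\dd\theta+o(|\ell|^{-2})\Bigr).
\]
Here $\overline\varphi(\ell)$ depends only on $\ell$ modulo $q$, and its mean is $\varphi_\cO$. The integral is homogeneous of degree $-2$ in $\ell$, and its integral over the unit circle is $2(\lambda_++\lambda_-)(g)$. Sum over primitive $\ell$ up to sign and over the two factors, and let $\eps\to0$. The last assertion has the same proof.
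\end{proof}

\section{The count at a fixed level}

In this section $m$ is a level and $f\in C_c(\Omega)$.

\begin{propo}\label{p:diffuse}
In the diffuse type there are constants $c_m^\pm\geqslant0$ such that
\[
\nu_{m,T}(f)=T^\gamma(\log T)^b\Bigl(\sum_\pm c_m^\pm\int_{\pm\Psi>0}f\,|\Psi|^{-\gamma}\dd t+o(1)\Bigr).
\]
For $s=5$ this holds with or without $\cT$. The exponent $b$, and the signs for which some $c_m^\pm$ is non-zero, are as in Theorem \ref{th:2}.
\end{propo}

\begin{proof}
We count with the weight $g(\zz(x)/T)$ of Lemma \ref{l:inv}. The same count bounds the number of points with $|\zz(x)|\asymp T$, so the error in that lemma is negligible. By Lemma \ref{l:level}, after clearing denominators we are counting integral points subject to a congruence.

If $s=2$, these form finitely many cosets of a lattice. The count is asymptotic to a positive multiple of $T^2\int g$, and the Jacobian of $\iota$ has absolute value $\Psi^{-2}$.

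If $s=3$ and $\Delta\ne0$, the integral forms fall into finitely many orbits. We apply Proposition \ref{p:orbit} or \ref{p:split} to each, approximating $g$ by Lipschitz functions. If $\Delta=0$, the points of $U(\Q)$ are the pairs $(\pm\ell,j)$ with $\ell$ primitive and $j\in\Q$, and $\zz=j\ell^2$. We then use the last part of Proposition \ref{p:split}. The equation $\iota(t)=\pm\xi^2$ means $t=\pm\xi/\Psi(\xi)$. This substitution is two-to-one and gives
\[
\lambda_\pm(g)=\int_{\pm\Psi>0}f\,|\Psi|^{-1}\dd t .
\]

If $s=5$, each point of $U(\Q)$ is $[P]$ with $P\in V_a(\Q)$ for a unique square-free integer $a$, and $P$ is unique up to sign. The map $V_a\to U$ is finite. So the points of level $m$ come from a compact open subset of $V_a(\Af)$. This subset is empty for all but finitely many $a$, because $\disc P$ has even valuation at integral points over good primes. Apply Propositions \ref{p:orbit} and \ref{p:split} with $N=\sqrt T$ and $g_a(P)=g(P^2/a)$. The equation $\iota(t)=\xi^4/a$ means $t=a\xi/\Psi(\xi)$, which gives
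\begin{equation}\label{e:jac}
\lambda_+(g_a)=\lambda_-(g_a)=\tfrac12|a|^{1/2}\int_{a\Psi>0}f\,|\Psi|^{-1/2}\dd t .
\end{equation}
Only $a=1$ produces a logarithm, and it corresponds to $\cT$.

Finally, the orbit of any rational point contributes with $\varphi_\cO>0$ to the level of that point. For $s=3$ both signs occur, since $V_\Delta$ is stable under $P\mapsto-P$. For $s=5$ every $a$ occurs.
\end{proof}

In the linear type, call a curve $\Gamma\subset Y'$ \emph{straight} if $\Gamma\simeq\PP^1_\Q$, $\Gamma\cdot E'=1$, and $\Gamma$ misses $\pi(\Exc\pi)$. For a coordinate $j$ on $\Gamma\cap U\simeq\A^1$, we have $\rho=(t_\Gamma+o(1))/j$ as $j\to\pm\infty$, where $t_\Gamma\in\Omega$ is rational. The points of level $m$ on $\Gamma$ form finitely many arithmetic progressions in $j$, provided that $D'=0$ or that $\Gamma$ lies in a fibre. They then contribute
\[
T\Bigl(c_{m,\Gamma}\int_\R f(\theta t_\Gamma)\frac{\mathrm d\theta}{\theta^2}+o(1)\Bigr)
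\]
to $\nu_{m,T}(f)$. For each such $\Gamma$, some $c_{m,\Gamma}$ is positive.

\begin{propo}\label{p:linear}
In the linear type,
\[
T^{-1}\nu_{m,T}(f)\longrightarrow\sum_\Gamma c_{m,\Gamma}\int_\R f(\theta t_\Gamma)\frac{\mathrm d\theta}{\theta^2}.
\]
The sum converges. It runs over the straight components of fibres and at most one further straight curve.
\end{propo}

\begin{proof}
If $D'\neq0$, only finitely many fibres occur. In each of them only the component that meets $E'$ can contribute, and only if it is straight.

Suppose that $D'=0$, so that $(a,b)\in\{(1,2),(1,3),(2,2)\}$ in the notation of \S\ref{s:mmp}. Up to sign, the points of $U(\Q)$ are the solutions of
\[
uG_a(y)+vG_b(y)=1,\qquad y\in\Z^2\text{ primitive},\quad u,v\in\Q ,
\]
where $G_a,G_b$ are fixed coprime forms of degrees $a,b$. The functions $uy_i^a$ and $vy_i^b$ are regular on $U$, with simple poles along $E'$. On the points counted they have bounded denominators and size $O(T)$. So $u$ and $v$ have bounded denominators, and with $h=|y|$ we have $u\ll Th^{-a}$ and $v\ll Th^{-b}$.

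When $a=1$ we set aside the section $v=0$. Either it is straight, or it contributes nothing for large $T$. All the other points satisfy $h\ll T^{1/b}$.

Two solutions with the same $y$ differ by $j\,(G_b(y),-G_a(y))$, where $j$ has bounded denominator and $j\ll Th^{-a-b}$. So the range $h_0<h\leqslant\eps\sqrt T$ contributes
\[
\ll\sum_{h_0<|y|\leqslant\eps\sqrt T}(1+T|y|^{-3})\ll\eps^2T+T/h_0 .
\]

For large $T$, the range $h>\eps\sqrt T$ is empty unless $b=2$, and then $v$ takes $O_\eps(1)$ values. If $a=2$, so does $u$, and each pair $(u,v)$ allows $O(\sqrt T)$ values of $y$. If $a=1$, we may assume that $G_a$ is a multiple of $y_1$. Then $y_1$ divides a fixed multiple of $1-vG_b(0,y_2)$. This number vanishes for at most two values of $y_2$, so the divisor bound leaves $O_\eps(T^{2/3})$ points. Now let $T\to\infty$, then $\eps\to0$ and $h_0\to\infty$.
\end{proof}

\begin{propo}\label{p:pell}
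In the Pell type, remove the fibres that are singular or tangent to $E'$. Then $\nu_{m,T}(f)=O(1)$. The logarithmic means of $\nu_{m,T}(f)$ tend to a finite sum of terms $C\int_0^\infty f(\theta t_0)\dd\theta/\theta$, with $C>0$ and $t_0$ of real quadratic irrational slope.
\end{propo}

\begin{proof}
Finitely many fibres $\Gamma$ occur, and each $\Gamma\cap U$ is a torsor under a one-dimensional torus. By Lemma \ref{l:level}, the points of level $m$ on it form finitely many orbits of a congruence subgroup of the group of units. These orbits are finite unless $\Gamma\cap E'$ is a pair of real irrational points. In that case the points that can contribute form finitely many sequences with $\rho(x_j)=\epsilon^{-j}(t_0+o(1))$, where $\epsilon>1$ and $t_0\in\Omega$. Each sequence contributes $O(1)$, with logarithmic mean $(\log\epsilon)^{-1}\int_0^\infty f(\theta t_0)\dd\theta/\theta$.
\end{proof}

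\section{Determination of the asymptotic measure}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\nu_m$ be the limit measure on $\Omega$ given by Proposition \ref{p:diffuse}, \ref{p:linear} or \ref{p:pell}. In each case the set $\{\Phi=m\}$ is $\nu_m$-null. Apply Lemma \ref{l:sep} and let $\eps\to0$. The normalized measures $\varrho_B$, or their logarithmic means in the Pell type, converge to
\begin{equation}\label{e:limit}
\sum_m\mathbf 1_{\{\Phi\geqslant m\}}\,\nu_m .
\end{equation}
In the diffuse type this gives $\beta_\pm(y)=\mu^{-b}\sum_{m\leqslant y}c_m^\pm$. In the other two types, the fibres used in \S\ref{s:upper} give infinitely many lines of positive mass.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:anti}]
Here $D'=M'-(\mu-2)E'$ and $M'\cdot E'=2$. If $D'=0$, then $\mu-2=2/(s-1)$. In the linear and Pell types $D'\cdot F=0$, which gives $\mu=3$ and $\mu=2$ respectively. So the exponent of $B$ is $1-2/\mu$ in every case.

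In the linear type $D'\ne0$, since otherwise $s=3$. The relations $D'^2=d+s-9=0$ and $D'\cdot E'=3-s>0$ then give $d\geqslant7$. The table now follows from Proposition \ref{p:mmp}.

Off $\cT$, a logarithm occurs only when $d=6$ and $Y'$ has a ruling over $\Q$. In that case $\aess(Q)$ is attained on the lines of the ruling and on the plane sections of \S\ref{s:upper}. Their classes on $X$ are independent, so $l\geqslant2$. In all cases $l\geqslant1$ by Theorem \ref{th:1}. Both conjectures follow.
\end{proof}

\section{Beyond the critical zoom in degree 5}

We prove Theorem \ref{th:3}. We may assume that $f$ is non-negative and Lipschitz. Put
\[
\delta=B^{-1/r},\qquad R=B\delta^{5/2}=\delta^{-(r-5/2)} .
\]

\subsection{Coordinates and local heights}

The surface $Y$ is the blow-up of the plane of quadratic forms $P=(a,b,c)$ at the five distinct points $[\xi^2]$ with $\Psi(\xi)=0$. Let $K$ be the quintic \'etale algebra defined by $\Psi$. The five exceptional curves map to a basis of $\Pic X_{\overline\Q}\otimes\Q$. So $L(z,\Pic X_{\overline\Q})=\zeta_K(z)$, and $K$ is a product of $\kappa$ fields.

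Write $\Delta=\disc P$ and $\vartheta=a\dd b\dd c-b\dd a\dd c+c\dd a\dd b$. The anticanonical sections of $X$ are the quotients $A/(\Delta\vartheta)$, where $A$ is a quintic singular at the five points. They form a space of dimension $6$. Restricting repeatedly to the conic, we find a basis
\[
(\Theta,\ \Delta J,\ \Delta^2P),\qquad\Theta(\xi^2)=\Psi(\xi)^2,\qquad J(\xi^2)=\Psi(\xi)\,\xi ,
\]
where $\Theta$ is a quintic and $J$ is a pair of cubics. It embeds $X$ in $\PP^5$ and sends $Q$ to $(1:0:\dots:0)$. The choice of chart does not affect the theorem, and we take $\rho=\Delta J/\Theta$. This agrees with \eqref{e:inv}. Near $Q$ we have $\Delta^2P/\Theta=O(|\rho|^2)$.

Define $H_v(P)$ by $\|A(x)\|_v=|A(P)|_v/H_v(P)$. Then
\[
H=\prod_vH_v,\qquad\omega_v=|\Delta\vartheta|_v/H_v .
\]
Rescaling the real metric changes both sides of the theorem in the same way. So we may assume that $H_\infty\sim|\Theta|$ as $x\to Q$. In the chart $a=1$, $b=2\theta$ we have $|\vartheta|=\frac12\dd\theta\dd\Delta$ and $\rho\sim\Delta\cdot(1,\theta)/\Psi(1,\theta)$. It follows that
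\begin{equation}\label{e:real}
\mathrm d\omega_Q=\tfrac12\dd t .
\end{equation}
With $k=2$ and $\sigma=\Delta^5$, we have $\Phi=|\Psi|^{1/2}$. The level is
\[
m=\prod_pm_p,\qquad m_p=|\Delta|_p^{-5/2}H_p(P).
\]

Fix a large finite set $S$ of primes, containing $2$ and the primes ramified in $K$. Let $P\in\Z_p^3$ be primitive, and put $v=v_p(\Delta)$. Let $j$ be the largest integer such that $P$ is congruent modulo $p^j$ to a multiple of $\xi^2$, for some primitive zero $\xi\in\Z_p^2$ of $\Psi$. If there is no such zero, put $j=0$. Our six quintics generate the square of the ideal of the five points. Hence
\begin{equation}\label{e:mp}
0\leqslant j\leqslant v,\qquad m_p\asymp p^{5v/2-2j},\quad\text{with equality for }p\notin S .
\end{equation}
In particular $m\gg|\Delta|^{1/2}$ for primitive $P\in\Z^3$. The basis contains $\Delta^2P$, and the metrics are locally constant. So, for given $\Delta$, the level depends only on $P$ modulo $q_0\Delta^2$, where $q_0$ is fixed.

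Now replace $P$ by $P\circ\gamma$, with $\gamma$ random in $\SL_2(\Z_p)$. This group is transitive on $\PP^1(\Z/p^i)$. So for $1\leqslant i\leqslant v$, the event $j\geqslant i$ has probability $O(p^{-i})$. If $p\notin S$, its probability is exactly $a_p/(p^i+p^{i-1})$, where $a_p$ is the number of zeros of $\Psi$ in $\PP^1(\mathbb F_p)$. Thus for $p\notin S$ the law of $m_p$ depends only on $v$. For every $p$ and every orbit we have
\begin{equation}\label{e:moment}
\EE[m_p^{-u}]\ll(v+1)\,p^{-v(1+u/2)}\qquad(\tfrac12\leqslant u\leqslant2).
\end{equation}

\subsection{Reduction to class numbers}

For a non-square discriminant $\Delta$, let $\chi_\Delta$ be the Kronecker symbol. Let $\EE_\Delta$ be the average at $P\circ\gamma$, where $\gamma\in\SL_2(\widehat\Z)$ and $P$ runs over the classes of primitive forms of discriminant $\Delta$. Negative definite classes are included. For $w=w^\pm$ as in \S3.1, put
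\begin{equation}\label{e:beta}
\beta^w_\pm(y)=\frac1{2\zeta(2)}\sum_{\pm\Delta>0}|\Delta|^{1/2}L(1,\chi_\Delta)\,\EE_\Delta[w(m/y)] ,
\end{equation}
where the sum is over non-square discriminants.

\begin{propo}\label{p:red}
Suppose that $1\leqslant R\leqslant\delta^{-\eta}$, where $\eta>0$ is a small absolute constant. Up to $o(\delta^{-1/2})$, the sum in Theorem \ref{th:3} lies between the values for $w=w^-$ and $w=w^+$ of
\[
\delta^{-1/2}\sum_\pm\int_{\pm\Psi>0}f(t)\,\frac{\beta_\pm^w(R|\Psi(t)|^{1/2})}{|\Psi(t)|^{1/2}}\dd t .
\]
\end{propo}

\begin{proof}
The points of $U(\Q)\smallsetminus\cT$ are the pairs $\pm P$ of primitive forms of non-square discriminant. Put $N=(|\Delta|/\delta)^{1/2}$ and $P=NP'$. With $\pm$ denoting the sign of $\Delta$, the image of $x$ in $\PP^5$ is
\[
\bigl(1\ :\ \pm\delta J(P')/\Theta(P')\ :\ \delta^2P'/\Theta(P')\bigr).
\]
As $x\to Q$ we have $H(x)/B\sim m|\Theta(P')|/R$. Fix a large constant $C$. For small $\delta$, the weight of $x$ in our sum then lies between the values for $w=w^\mp$ of
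\[
g_m(P')=f\Bigl(\pm\frac{J(P')}{\Theta(P')}\Bigr)\,w\Bigl(\frac{m|\Theta(P')|}R\Bigr)\,w\Bigl(\frac{|P'|}{C|\Theta(P')|}\Bigr).
\]
Indeed, the last factor is $1$ on the points of the chart with $\rho(x)/\delta\in\operatorname{supp}f$, and $g_m(P')\ne0$ forces $x$ to be near $Q$.

On the support of $g_m$ we have $|P'|\ll|\Theta(P')|\ll|P'|^5$. Therefore
\[
1\ll|P'|\ll|\Theta(P')|\ll R/m .
\]
So only $|\Delta|\ll R^2$ occur, and Proposition \ref{p:orbit} applies to $g_m$ with $\Lambda\ll R^c$. Use it for each $\Delta$, each of the $O(|\Delta|)$ orbits, and each residue class modulo $q_0\Delta^2$. The total error is $O(R^c\delta^{-1/2+c'})$, which is $o(\delta^{-1/2})$ for small $\eta$.

By Dirichlet's class number formula, the sum of $\lambda_\cO$ over the primitive classes is
\[
\zeta(2)^{-1}L(1,\chi_\Delta)(\lambda_++\lambda_-).
\]
Since $g_m$ is even, all classes have the same value $\lambda_\cO(g_m)$. For $P'=\xi^2$ and $t=\pm\xi/\Psi(\xi)$ we have $\Theta(P')=|\Psi(t)|^{-1/2}$ and $|P'|/\Theta(P')\asymp|t|^2$. So the last factor of $g_m$ is $1$ wherever $f(t)\neq0$. The change of variables \eqref{e:jac} now gives the main term.
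\end{proof}

\subsection{The mean of the class numbers}

\begin{propo}\label{p:mean}
For each sign, as $y\to\infty$,
\[
\beta^w_\pm(y)\sim\frac{2^{\kappa-2}\,\tau}{(\kappa-1)!}\,y(\log y)^{\kappa-1}\int_0^\infty w .
\]
\end{propo}

\begin{proof}
\emph{Step 1: local averages.} The group $\operatorname{GL}_2(\Z_p)$ acts transitively, by $P\mapsto(P\circ h)/\det h$, on the primitive forms over $\Z_p$ of discriminant $\Delta$. Let $\EE_{p,\Delta}$ be the invariant average, and let $\EE^*_\Delta=\prod_p\EE_{p,\Delta}$. Haar measure on primitive forms disintegrates as $\mathfrak d_p(\Delta)\,\EE_{p,\Delta}\dd\Delta$, where
\begin{equation}\label{e:dens}
\mathfrak d_p(\Delta)=|2|_p^{-1}\,\frac{1-p^{-2}}{1-\chi_\Delta(p)/p}.
\end{equation}
For $p=2$ we require $\Delta\equiv0,1\pmod 4$, here and below. To see \eqref{e:dens}, solve for $c$. This shows that the forms with $p\nmid a$ have density $|2|_p^{-1}(1-1/p)$, and they make up the proportion $(p-\chi_\Delta(p))/(p+1)$ of all forms.

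Since $w(u)\ll u^{-1/2}$, \eqref{e:moment} gives
\begin{equation}\label{e:bound}
|\Delta|^{1/2}\,\EE_\Delta[w(m/y)]\ll y^{1/2}|\Delta|^{-3/4+\eps}.
\end{equation}
The left side vanishes unless $|\Delta|\ll y^2$. Both statements also hold for $\EE_\Delta^*$.

\emph{Step 2: genus theory.} Suppose that some prime $p_0\notin S$ divides $\Delta$ to an odd power. We claim that $m$ has the same law under $\EE_\Delta$ and $\EE^*_\Delta$.

The $\SL_2(\Z_p)$-orbit of a primitive form is determined by the class of its unit values in $\Z_p^\times/N_p$, where $N_p$ is the group of unit values of the principal form. This class is uniformly distributed under $\EE_{p,\Delta}$. These classes define a homomorphism from the class group to $\prod_{p\in S}\Z_p^\times/N_p$. It is surjective: by Dirichlet's theorem we can choose a prime with prescribed residues at $S$, and use its residue modulo $p_0$ to make it split. Negative definite forms give a translate of the same distribution. Outside $S$ the law of $m_p$ does not depend on the orbit. The claim follows.

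The remaining $\Delta$ are $S$-units times squares. By \eqref{e:bound} they contribute $O(y^{1/2})$. So we may replace $\EE_\Delta$ by $\EE^*_\Delta$ in \eqref{e:beta}.

\emph{Step 3: truncation.} Let $n_0=y^{\eps_0}$, with $\eps_0>0$ small and fixed. Summing over non-square discriminants, we have
\[
\sum_{|\Delta|\leqslant x}\Bigl|\sum_{n>n_0}\frac{\chi_\Delta(n)}n\Bigr|\ll x\bigl(n_0^{-1/4}+x^{-1/8}\bigr).
\]
Indeed, the P\'olya--Vinogradov inequality in $n$ disposes of $n>x^{2/3}$. For the other $n$, take the mean square over all $\Delta\equiv0,1\pmod4$. The terms with $nn'$ a square give $O(xn_0^{-1/2})$. The others give $O(x^{3/4})$, by the same inequality in $\Delta$. Combining this with \eqref{e:bound}, we get
\[
2\zeta(2)\,\beta_\pm^w(y)=\sum_{n\leqslant n_0}\frac1n\sum_{\pm\Delta>0}|\Delta|^{1/2}\chi_\Delta(n)\,\EE^*_\Delta[w(m/y)]+o(y).
\]
We now include the square discriminants, at a cost of $O(y^{1/2}\log y)$.

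\emph{Step 4: Euler products.} The inner sum is the inverse Mellin transform of $\widehat w(z)y^zZ_n(z)$, where
\[
Z_n(z)=\sum_{\pm\Delta>0}\prod_pG_p(\Delta),\qquad G_p(\Delta)=\chi_\Delta(p)^{v_p(n)}|\Delta|_p^{-1/2}\,\EE_{p,\Delta}[m_p^{-z}].
\]
Each $G_p$ is invariant under multiplication of $\Delta$ by squares of units. For $p\notin S$, it transforms under units by the $v_p(n)$-th power of the Legendre symbol. Expanding in characters of $\widehat\Z^\times$ gives, for $\Re z>1$,
\[
Z_n(z)=\sum_\psi\psi_\infty(\pm1)\prod_pI_p(n,\psi,z),\qquad I_p(n,\psi,z)=\int_{\Z_p}\frac{G_p(\Delta)\psi_p(\Delta)}{1-1/p}\,\frac{\mathrm d\Delta}{|\Delta|_p}.
\]
Here $\psi$ runs over the idele class characters with $\psi^2=1$ that are ramified, outside $S$, exactly where $v_p(n)$ is odd. There are $O(1)$ of them, and each has conductor $O(n)$.

Let $9/10\leqslant\Re z\leqslant2$. By \eqref{e:moment}, every $I_p$ is holomorphic and $O(1)$. For $p\notin S$ with $p\nmid n$, the exact law of $m_p$ gives
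\[
I_p=1+a_p\psi(p)\,p^{-(z+1)/2}+O(p^{-7/4}).
\]
So $\prod_pI_p$ is $L\bigl(\frac{z+1}2,\psi\circ N_{K/\Q}\bigr)$ times a holomorphic function of size $O(n^\eps)$.

Move the contour to $\Re z=9/10$. By the convexity bound the new integral is $O(n^cy^{9/10})$, which is negligible for small $\eps_0$. A pole at $z=1$ occurs only if $\psi$ is unramified outside $S$. Then $n$ is an $S$-unit times a square, and $\sum n^{-1+\eps}$ converges over such $n$. The pole has order $\kappa$ only for $\psi=1$, because some factor of $K$ has odd degree.

\emph{Step 5: the constant.} We sum the leading coefficients for $\psi=1$ over $n$. By \eqref{e:dens}, the factor at $p$ is
\[
\sum_{i\geqslant0}\frac{I_p(p^i,1,1)}{p^i}=\frac{|2|_p}{1-p^{-2}}\cdot\frac1{1-1/p}\int_{P\text{ primitive}}\frac{|\Delta|_p}{H_p(P)}\dd P=\frac{|2|_p}{1-p^{-2}}\,\omega_p(X(\Q_p)).
\]
The product of the first factors on the right is $\zeta(2)/2$. The leading Laurent coefficient of $\zeta_K(\frac{z+1}2)$ at $z=1$ is $2^\kappa$ times that of $\zeta_K(z)$. Hence
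\[
2\zeta(2)\,\beta^w_\pm(y)\sim2^{\kappa-1}\zeta(2)\,\tau\,\widehat w(1)\,\frac{y(\log y)^{\kappa-1}}{(\kappa-1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Insert Proposition \ref{p:mean} into Proposition \ref{p:red}. For all $y>0$ we have $\beta_\pm^w(y)\ll y\log(2+y)^{\kappa-1}$, so dominated convergence applies. Let $w^\pm$ tend to the indicator function of $[0,1]$. The sum is then asymptotic to
\[
\delta^{-1/2}R\,\frac{(2\log R)^{\kappa-1}}{(\kappa-1)!}\,\tau\cdot\frac12\int f\dd t .
\]
It remains to use \eqref{e:real}, together with $\delta^{-1/2}R=B^{1-2/r}$ and $2\log R=(2-5/r)\log B$.
\end{proof}

\section{Interpretation}

Formula \eqref{e:limit} explains the thresholds found in \cite{H1}. They are the curves $\Phi=m$, and crossing one of them admits a further compact open subset of $U(\Af)$. The factor $|\Psi|^{-\gamma}$ is the natural volume form of $U$, seen from infinity. The jumps are densities of integral points.

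For the surface and height of \cite{H1}, the lowest level consists of the integral forms of discriminant $1$. They make up one orbit. Proposition \ref{p:split} with $N=B^{1/3}$ gives the jump $1/(3\zeta(2))=2/\pi^2$, in agreement with \cite{H1}.

For a smooth quintic surface with an anticanonical height, take $R=1$ in Proposition \ref{p:red}. The staircases off $\cT$ are then
\[
\beta_\pm(y)=\frac3{\pi^2}\sum_{\substack{\pm\Delta>0\\ \Delta\ne\square}}|\Delta|^{1/2}L(1,\chi_\Delta)\,\EE_\Delta[\mathbf 1_{m\leqslant y}].
\]
Since $\Psi$ has odd degree, opposite directions at $Q$ carry different arithmetic. Imaginary quadratic orders govern the directions with $\Psi<0$, and real quadratic orders govern those with $\Psi>0$. The set $\cT$ appears only in the latter. By Proposition \ref{p:mean}, the two staircases agree asymptotically.

\section{Results for other varieties}\label{s:other}

The reduction to integral points is not special to surfaces. Here is an example in higher dimension.

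\begin{theo}
Let $X\subset\PP^{n+1}_\Q$ be a smooth cubic hypersurface with $n\geqslant17$, and let $L=\cO(1)$. Let $Q\in X(\Q)$ have non-zero second fundamental form $\Psi$. Let $U$ be the complement of the tangent hyperplane section at $Q$. Then $\aess(Q)=2$, and there is a non-zero staircase $\beta$ such that, for all $f\in C_c(T_QX)$,
\[
\varrho^{U(\Q)}_{B,2}(f)=B^{(n-2)/2}\Bigl(\int f(t)\,\frac{\beta(|\Psi(t)|)}{|\Psi(t)|^{n-1}}\dd t+o(1)\Bigr).
\]
\end{theo}

\begin{proof}
Take $Q=(1:0:0)$ and the equation $x_0^2x_1+x_0A_2(x_1,y)+A_3(x_1,y)=0$, with $y\in\A^n$. Then $\rho=y/x_0$ and $\Psi=A_2(0,\cdot)$. The arguments of \S\ref{s:lower} and Lemma \ref{l:sep} apply to the section $\sigma=x_1$, with $\Phi$ proportional to $|\Psi|$. In particular $\alpha(Q,U)\geqslant2$.

Put $x_1=1$. The affine cubic $U$ has the involution $\zz(x_0,y)=(-x_0-A_2(1,y),\,y)$. Let $T\to\infty$ and $\Psi(t)\ne0$. The equation of $U$ shows that $x\to Q$ with $T\rho(x)\to t$ if and only if
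\[
\zz(x)/T\longrightarrow\iota(t)=\bigl(A_3(0,t)/\Psi(t)^2,\ -t/\Psi(t)\bigr).
\]
So Lemma \ref{l:inv} holds for the cone $\mathcal C:\ x_0\Psi(y)+A_3(0,y)=0$.

A hyperplane section of a smooth hypersurface has isolated singularities. The singular locus of $\mathcal C$ therefore has codimension at least $n>16$ in $\A^{n+1}$. Under this condition Birch's theorem \cite{Bi}, in the version for polynomials \cite{FM}, applies in each congruence class. It shows that the points $\zz(x)/T$ of level $m$, weighted by $T^{2-n}$, converge to $c_m$ times the Leray measure $\mathrm dy/|\Psi(y)|$ on $\mathcal C$. The singular series $c_m$ is positive, since $U$ is smooth and the level is attained.

The pull-back of the Leray measure by $\iota$ is $|\Psi(t)|^{1-n}\dd t$, which gives the formula. The limit measure is non-zero and absolutely continuous, whereas the points of a proper closed subset accumulate only on its tangent cone. Hence $\aess(Q)\leqslant2$.
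\end{proof}

\begin{thebibliography}{99}

\bibitem{BDW} C. Bernert, U. Derenthal and F. Wilsch, \emph{Equidistribution and the torsor method}, arXiv:2607.14866.

\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962).

\bibitem{dlB} R. de la Bret\`eche, \emph{Nombre de points de hauteur born\'ee sur les surfaces de del Pezzo de degr\'e 5}, Duke Math. J. 113 (2002).

\bibitem{BMS} T. D. Browning, L. Matthiesen and A. N. Skorobogatov, \emph{Rational points on pencils of conics and quadrics with many degenerate fibers}, Ann. of Math. 180 (2014).

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Surfaces rationnelles fibr\'ees en coniques de degr\'e 4}, S\'eminaire de th\'eorie des nombres, Paris 1988--1989, Birkh\"auser, 1990.

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993).

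\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993).

\bibitem{FM} C. Frei and M. Madritsch, \emph{Forms of differing degrees over number fields}, Mathematika 63 (2017); arXiv:1412.6419.

\bibitem{H1} Z. Huang, \emph{Distribution locale des points rationnels de hauteur born\'ee sur une surface de del Pezzo de degr\'e 6}, Int. J. Number Theory 13 (2017); arXiv:1610.02542.

\bibitem{H2} Z. Huang, \emph{Approximation diophantienne et distribution locale sur une surface torique}, Acta Arith. 189 (2019); arXiv:1703.01772.

\bibitem{H3} Z. Huang, \emph{Approximation diophantienne et distribution locale sur une surface torique II}, Bull. Soc. Math. France 148 (2020); arXiv:1805.03920.

\bibitem{HS} Z. Huang and N. de Saxc\'e, \emph{Local distribution of rational points in flag varieties}, arXiv:2510.09954.

\bibitem{HSS} Z. Huang, D. Schindler and A. Shute, \emph{Optimal quantitative weak approximation for projective quadrics}, arXiv:2405.05592.

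\bibitem{MR1} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. 200 (2015).

\bibitem{MR2} D. McKinnon and M. Roth, \emph{An analogue of Liouville's theorem and an application to cubic surfaces}, Eur. J. Math. 2 (2016).

\bibitem{OS} H. Oh and N. A. Shah, \emph{Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids}, Israel J. Math. 199 (2014).

\bibitem{Pa} S. Pagelot, unpublished manuscript, described in \cite{H1,H2,H3}.

\bibitem{Pe} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. 79 (1995).

\bibitem{SS} P. Salberger and A. N. Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms}, Duke Math. J. 63 (1991).

\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8, Amer. Math. Soc., 1965.

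\end{thebibliography}

\end{document}
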